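\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Not}[Thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\sS}{\mathcal S}
\newcommand{\sF}{\mathcal F}
\newcommand{\sP}{\mathcal P}
\newcommand{\sR}{\mathcal R}
\newcommand{\sW}{\mathcal W}
\newcommand{\sK}{\mathscr K'}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\bU}{\mathbf U}
\newcommand{\bL}{\mathbf L}
\newcommand{\bj}{\mathbf j}
\newcommand{\bd}{\mathbf d}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\uu}{\mathtt u}
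\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\afgl}{\widehat{\mathfrak{gl}}_n}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Th}{\Theta}
\newcommand{\ti}{\widetilde}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\ro}{ro}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title[Frobenius--Lusztig kernels of quantum affine $\gl_n$]{On the Frobenius--Lusztig kernels of\\ quantum affine $\gl_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be the integral form of quantum affine $\gl_n$ defined by Ringel--Hall algebras, and let $U_\kk$ be its specialization at a unit $\vep$ of a commutative ring $\kk$. For $N\geq2$ let $\uu_N$ be the subalgebra of $U_\kk$ generated by the divided powers of order less than $N$. We prove that $\uu_N$ has a truncated PBW basis if and only if the $N$th cyclotomic polynomial vanishes at $\vep^2$, and in every such case we realize $\uu_N$ by means of affine quantum Schur algebras. This covers roots of unity of all orders, in all characteristics. The case $\vep=1$ gives Fu's realization of the Frobenius kernels in the hyperalgebra of $\afgl$. We also prove that $U$ coincides with the restricted integral form of Frenkel--Mukhin, and we describe $\uu_N$ in terms of Drinfeld's generators and of a quantum Frobenius map.
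\end{abstract}

\sloppy\maketitle

\section{Introduction}

Beilinson--Lusztig--MacPherson (BLM) \cite{BLM} reconstructed quantum $\gl_n$ from the convolution algebras of pairs of flags. In \cite[\S6]{BLM} they also treated a root of unity of odd order $l$. By keeping only the matrices with off-diagonal entries less than $l$, and reading the diagonal entries modulo $l$, they obtained an algebra $\sK$ which realizes Lusztig's small quantum group \cite{Lu90}. Fu \cite{Fu2} extended this to the higher Frobenius--Lusztig kernels of quantum $\gl_n$, and to roots of unity of even order over a field.

Affine quantum Schur algebras \cite{Lu99,DDF} play the same role for the quantum loop algebra $\bU=\bU(\afgl)$. Du--Fu realized $\bU$ in \cite{DF15}. In \cite{DF19} they showed that the Ringel--Hall algebra of the cyclic quiver gives an integral form $U$ of $\bU$ which maps onto the integral affine quantum Schur algebras. For recent work on the associated Schur--Weyl duality see \cite{FH}.

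To our knowledge, the affine version of $\sK$ has been obtained only at $v=1$. For a ring of prime characteristic $p$, Fu \cite{Fu1} defined subalgebras $\uu_\vartriangle(n)_h$ of the hyperalgebra of $\afgl$, generated by divided powers of order less than $p^h$. His main theorem \cite[Th.~7.3]{Fu1} identifies $\uu_\vartriangle(n)_h$ with an algebra $\sK_\vartriangle(n)_h$ of BLM type. He also proved that the Hall algebra form of the enveloping algebra of $\afgl$ is the form of Garland \cite{Ga}; see \cite[Th.~5.8]{Fu1}. We prove the quantum versions of both theorems, the first for all parameters for which it can hold.

Let $\kk$ be any commutative ring, let $\vep\in\kk^\times$, and let $N\geq2$. We define a subalgebra $\uu_N$ of $U_\kk$ by the quantum analogues of Fu's generators. In Theorem \ref{basis} we show that $\uu_N$ has a truncated PBW basis if and only if
\begin{equation}\label{hyp}
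\Phi_N(\vep^2)=0\quad\text{in }\kk,
\end{equation}
where $\Phi_N$ is the $N$th cyclotomic polynomial. Over a field of characteristic $0$, this says that $N$ is the order $l$ of $\vep^2$. Over a field of characteristic $p$, it says that $N=lp^h$ with $h\geq 0$. Under \eqref{hyp} alone we construct algebras $\sK_{N,N'}$ of BLM type, for $N'$ a multiple of $N$. Our main result, Theorem \ref{main}, states that the even part of $\uu_N$ is isomorphic to $\sK_{N,N}$, and it recovers all of $\uu_N$ from this. In particular, over a field,
\[
\uu_N\cong\sK_{N,N}\otimes\kk[(\Z/2\Z)^n]\ \text{ if }\vep^N=1,\qquad
\uu_N\cong\sK_{N,2N}\ \text{ if }\vep^N\neq1 .
\]
Fu's theorem is the statement about the even part for $\vep=1$ and $N=p^h$.

The counterpart of Garland's form is the restricted form $U^{\rm res}$ of Frenkel--Mukhin \cite[\S7.2]{FM}, which is defined by Drinfeld's generators. It is pointed out in \cite[\S1]{DF19} that it is not clear whether $U^{\rm res}$ is a Hopf algebra. We prove in Theorem \ref{res} that $U^{\rm res}=U$, which settles this. It follows (Theorem \ref{structure}) that over a field of characteristic $0$ the algebra $\uu_N$ is just the subalgebra of $U_\kk$ generated by Drinfeld's generators. In \S8 we show that the quotient of the even part of $U_\kk$ by that of $\uu_N$ is the hyperalgebra of $\afgl$.

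The proofs in \cite{BLM,Fu1,Fu2} rest on explicit formulas for multiplication by generators. We replace these by one congruence modulo $\Phi_N$, valid for all structure constants (Theorem \ref{lucas}), which we prove by counting fixed points. The idea of comparing $\F_Q$ with $\F_{Q^N}$ through a torus action comes from McGerty's construction of the quantum Frobenius map \cite{Mc1,Mc2}. The description of Drinfeld's Cartan elements inside the Hall algebra goes back to Hubery \cite{Hub} (see also \cite{DJX}). We prove the case that we need in Proposition \ref{Q}.

\begin{Not}
Fix $n\geq2$. Let $\sZ=\Z[v,v^{-1}]$ and $q=v^2$. We write $[m]$ and $\qb mt$ for the symmetric quantum integers and binomial coefficients, and $\binom mt_q=v^{t(m-t)}\qb mt$. For $\mu,\la\in\N^n$ put $\qb\mu\la=\prod_i\qb{\mu_i}{\la_i}$. Let $\N^n_N=\{0,\dots,N-1\}^n$.

Let $\Th$ be the set of matrices $A=(a_{i,j})_{i,j\in\Z}$ over $\N$ with $a_{i+n,j+n}=a_{i,j}$ and with finitely many nonzero entries in each row. Let $E_{i,j}\in\Th$ have entries $1$ at the places $(i+sn,j+sn)$, $s\in\Z$, and $0$ elsewhere. The row and column sum vectors $\ro(A),\co(A)$ are viewed in $\N^n$. We put
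\[
\sigma(A)=\sum_{1\leq i\leq n,\,j\in\Z}a_{i,j},\qquad \|A\|=\sum_{1\leq i\leq n,\,j\in\Z}|i-j|a_{i,j}.
\]
Let $\Th^\pm$ consist of the matrices with zero diagonal, and $\Th^+$ of the strictly upper triangular ones. The strictly upper and lower parts of $A$ are $A^+$ and $A^-$. We abbreviate $A+\diag(\mu)$ to $A+\mu$. Once $N$ is fixed, a matrix is called \emph{small} if all its off-diagonal entries are less than $N$. The sets of small matrices in $\Th^\pm$ and $\Th^+$ are $\Th^\pm_N$ and $\Th^+_N$.

The ring $\kk$ is a $\sZ$-algebra via $v\mapsto\vep$, and a subscript $\kk$ denotes base change.
\end{Not}

\section{The BLM realization of the integral form $U$}

By a module we mean a finite dimensional nilpotent representation of the cyclic quiver with vertices $\Z/n\Z$ and arrows $i\to i+1$. For $i<j$ let $M^{i,j}$ be the uniserial module with composition factors $S_i,\dots,S_{j-1}$, read from the top. The modules $M(A)=\bigoplus_{1\leq i\leq n,\,i<j}a_{i,j}M^{i,j}$, $A\in\Th^+$, represent the isomorphism classes. Let $\bd(A)$ be the dimension vector of $M(A)$, let $\delta=(1,\dots,1)$, and let $\an{-,-}$ be the Euler form.

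Let $\varphi^A_{B,C}\in\Z[q]$ count the submodules of $M(A)$ which are isomorphic to $M(C)$ and have quotient $M(B)$. Let $\fa_A\in\Z[q]$ count the automorphisms of $M(A)$. The Ringel--Hall algebra has $\sZ$-basis $\{u_A\}$ and product
\[
u_Bu_C=v^{\an{\bd(B),\bd(C)}}\sum_A\varphi^A_{B,C}u_A .
\]
Put $\ti u_A=v^{\dim\End M(A)-\dim M(A)}u_A$. We also write $u_M$ for $u_A$ when $M\cong M(A)$.

The double Ringel--Hall algebra $\bU=\bU^+\otimes\bU^0\otimes\bU^-$ is a Hopf algebra over $\Q(v)$ \cite[Chs.~1, 2]{DDF}. Here $\bU^+$ is the Hall algebra, with basis $\{u_A^+\}$, $\bU^-$ is its opposite, with basis $\{u^-_A\}$, and $\bU^0=\Q(v)[K_1^{\pm1},\dots,K_n^{\pm1}]$. We have $\ti u^+_{mS_i}=E_i^{(m)}$ and $\ti u^-_{mS_i}=F_i^{(m)}$. Put $\ti K_i=K_iK_{i+1}^{-1}$, with $K_{n+1}=K_1$. The $K_i$ are group-like, and Green's formula reads
\begin{equation}\label{green}
\begin{split}
\Delta(u^+_A)&=\sum_{B,C}v^{\an{\bd(B),\bd(C)}}\frac{\fa_B\fa_C}{\fa_A}\varphi^A_{B,C}\;u_C^+\otimes u_B^+\ti K^{\bd(C)},\\
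\Delta(u^-_A)&=\sum_{B,C}v^{-\an{\bd(C),\bd(B)}}\frac{\fa_B\fa_C}{\fa_A}\varphi^A_{B,C}\;\ti K^{-\bd(B)}u_C^-\otimes u_B^- .
\end{split}
\end{equation}

Let $U^\pm$ be the $\sZ$-span of the $u_A^\pm$. Let $U^0$ be the $\sZ$-algebra generated by the $K_i^{\pm1}$ and the elements
\[
\qb{K_i;0}{t}=\prod_{s=1}^t\frac{K_iv^{1-s}-K_i^{-1}v^{s-1}}{v^s-v^{-s}}.
\]
By \cite{Lu90}, $U^0$ is stable under $K_i\mapsto v^{\pm1}K_i$, and it has the basis $K^\eta\qb{K;0}{\la}=\prod_iK_i^{\eta_i}\qb{K_i;0}{\la_i}$ with $\eta\in\{0,1\}^n$ and $\la\in\N^n$. Put $U=U^+U^0U^-$.

We use the following description of affine quantum Schur algebras (\cite{Lu99}, \cite[Ch.~3]{DDF}). Let $\F=\F_Q$, and let $V$ be a free $\F[t,t^{-1}]$-module of rank $r$. A \emph{chain} is a sequence $\bL=(L_i)_{i\in\Z}$ of $\F[t]$-lattices in $V$ with $L_{i-1}\subseteq L_i$ and $L_{i-n}=tL_i$. The \emph{type} of a pair $(\bL,\bL')$ is the matrix with entries
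\[
a_{i,j}=\dim_\F\frac{L_i\cap L'_j}{L_{i-1}\cap L'_j+L_i\cap L'_{j-1}} .
\]
The type is additive in direct sums. It identifies the $GL(V)$-orbits of pairs with the matrices $A\in\Th$ such that $\sigma(A)=r$.

There are polynomials $g^C_{A,B}\in\Z[q]$ with the following property. If $(\bL,\bL'')$ has type $C$, then $g^C_{A,B}(Q)$ is the number of chains $\bL'$ such that $(\bL,\bL')$ has type $A$ and $(\bL',\bL'')$ has type $B$. They vanish unless $\ro(A)=\ro(C)$, $\co(A)=\ro(B)$ and $\co(B)=\co(C)$. We set $g^C_{A,B}=0$ if $A$ or $B$ has a negative entry. The affine quantum Schur algebra $\sS(n,r)$ has $\sZ$-basis $\{e_A\mid\sigma(A)=r\}$ and product $e_Ae_B=\sum_Cg^C_{A,B}e_C$. Put
\[
[A]=v^{-d_A}e_A,\qquad d_A=\sum_{1\leq i\leq n,\ i\geq k,\ j<l}a_{i,j}a_{k,l}.
\]
For $A\in\Th^\pm$, $\bj\in\Z^n$ and $\la\in\N^n$ let
\[
A(\bj,\la)=\sum_{\mu\in\N^n}v^{\bj\cdot\mu}\qb\mu\la[A+\mu]\ \in\ \prod_{r\geq0}\sS(n,r).
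\]

\begin{Thm}[{\cite[\S\S1, 3, 5]{DF19}}]\label{DF}
The $\sZ$-module $U$ is a Hopf subalgebra of $\bU$. There is an injective homomorphism $\zeta=(\zeta_r)_r:\bU\to\prod_r\sS(n,r)_{\Q(v)}$ such that
\[
\zeta(K^\bj)=0(\bj,0),\qquad\zeta(\ti u_A^+)=A(0,0),\qquad\zeta(\ti u_A^-)=({}^t\!A)(0,0)
\]
for $A\in\Th^+$. The image $\zeta(U)$ is the $\sZ$-span of all the $A(\bj,\la)$, and $\zeta_r(U)=\sS(n,r)$.
\end{Thm}

We identify $U$ with $\zeta(U)$. For $A\in\Th^\pm$ and a function $f$ on $\N^n$ put
\[
A\an f=\sum_{\mu\in\N^n}f(\mu)e_{A+\mu}.
\]
Then
\begin{equation}\label{cartan}
\begin{aligned}
0\an f\,A\an{f'}&=A\an{f(\cdot+\ro(A))f'},\\
A\an{f'}\,0\an f&=A\an{f(\cdot+\co(A))f'}.
\end{aligned}
\end{equation}
In particular, $K_iA\an fK_i^{-1}=v^{w_i(A)}A\an f$, where $w_i(A)=\sum_{j\neq i}(a_{i,j}-a_{j,i})$. Since $d_{A+\mu}-d_A$ is linear in $\mu$, we have
\begin{equation}\label{rescale}
A(0,0)=v^aA\an1K^\bj\quad\text{for some }a\in\Z\text{ and }\bj\in\Z^n.
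\end{equation}
For $\la\in\N^n$ define
\[
b_\la(\mu)=\prod_{1\leq i\leq n}q^{-\lfloor\la_i/2\rfloor\mu_i}\binom{\mu_i}{\la_i}_q .
\]
Let $\sF^\ev$ be the $\sZ$-span of these functions. We call $U^\ev=\bigoplus_{A\in\Th^\pm}A\an{\sF^\ev}$ the \emph{even part} of $U$.

\begin{Lem}\label{even}
\begin{enumerate}
\item $U^\ev$ is a subalgebra of $U$ with basis $\{A\an{b_\la}\}$, it contains the $K_i^{\pm2}$, and $U=\bigoplus_{\eta\in\{0,1\}^n}U^\ev K^\eta$.
\item For every $(\kk,\vep)$, the homomorphism $\zeta_\kk:U_\kk\to\prod_r\sS(n,r)_\kk$ is injective on $U^\ev_\kk$.
\end{enumerate}
\end{Lem}

\begin{proof}
Substituting $K_i=v^{\mu_i}$ identifies $U^0$ with a ring $\sF$ of functions of $\mu$. By Theorem \ref{DF} and the linearity of $d_{A+\mu}-d_A$, we have $U=\bigoplus_AA\an\sF$.

Each element of Lusztig's basis of $U^0$ is even or odd in each $K_i$. Up to powers of $v$, those which are even in all the $K_i$ are the $b_\la$. So $\sF^\ev$ is the subring of even elements of $\sF$, and $\sF=\bigoplus_\eta v^{\eta\cdot\mu}\sF^\ev$. This gives the decomposition of $U$.

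Write $A\an{b_\la}B\an{b_\kappa}=\sum_CC\an{f_C}$, with $f_C(\mu)=P(v;v^{\mu_1},\dots,v^{\mu_n})$ for a Laurent polynomial $P(v;K_1,\dots,K_n)$. The values of $f_C$ lie in $\Z[q,q^{-1}]$, so they are invariant under $v\mapsto-v$. Letting $\mu$ run through a fixed class modulo $2$, we get
\[
P(v;K_1,\dots,K_n)=P(-v;\pm K_1,\dots,\pm K_n)
\]
for every choice of signs. Hence $f_C\in\sF^\ev$, and (1) follows.

Finally, $b_\la(\la)$ is a unit, and $b_\la(\mu)=0$ unless $\mu_i\geq\la_i$ for all $i$. So the $b_\la$ remain linearly independent as functions $\N^n\to\kk$. This proves (2).
\end{proof}

From now on we view $\sF^\ev_\kk$ as a ring of functions $\N^n\to\kk$, and $U^\ev_\kk$ as a subalgebra of $\prod_r\sS(n,r)_\kk$. The map $\zeta_\kk$ need not be injective on all of $U_\kk$, so $K_i\in U_\kk$ must be distinguished from its image $0\an{\vep^{\mu_i}}$.

\begin{Lem}\label{tri}
For $A\in\Th^\pm$ we have $A^+\an1A^-\an1=A\an1+\sum_{\|C\|<\|A\|}C\an{f_C}$ with $f_C\in\sF^\ev$.
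\end{Lem}

\begin{proof}
Let $(\bL,\bL'')$ have type $C+\nu$ with $C\in\Th^\pm$. We count the chains $\bL'$ for which the types of $(\bL,\bL')$ and $(\bL',\bL'')$ have off-diagonal parts $A^+$ and $A^-$.

Every pair of chains is a direct sum of pairs of rank one. Inspecting rank one gives two facts. First, a pair $(\bL,\bL')$ has upper triangular type $B$ if and only if $\bL'\subseteq\bL$, and then $\|B\|=\sum_{i=1}^n\dim L_i/L'_i$. The symmetric statement holds for lower triangular types. Second, the types of $(\bL,\bL\cap\bL'')$ and $(\bL\cap\bL'',\bL'')$ have off-diagonal parts $C^+$ and $C^-$.

Thus any $\bL'$ being counted lies in $\bL\cap\bL''$, and $\|A\|\geq\|C\|$. Equality holds only if $\bL'=\bL\cap\bL''$, and this chain is counted exactly when $C=A$.
\end{proof}

\section{A congruence in affine quantum Schur algebras}

The next result is the basic tool of the paper.

\begin{Thm}\label{lucas}
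Let $N\geq1$, $A,B,C\in\Th$ and $i,j\in\Z$. Then in $\Z[q]$
\[
g_{A,B}^{C+NE_{i,j}}\equiv\sum_{c\in\Z}g^{C}_{A-NE_{i,c},\,B-NE_{c,j}}\pmod{\Phi_N(q)}.
\]
\end{Thm}

\begin{proof}
Let $\ell\equiv1\pmod N$ be a prime. By Dirichlet's theorem there is a prime $Q$ of multiplicative order $N$ modulo $\ell$. Let $\F=\F_Q$ and $\mathbb E=\F_{Q^N}$, and let $\Gamma\subseteq\mathbb E^\times$ be the subgroup of order $\ell$. Then $\Gamma$ generates $\mathbb E$ as an $\F$-algebra.

Consider $V_1=\mathbb E[t,t^{-1}]$, which has rank $N$ over $\F[t,t^{-1}]$. Its $\Gamma$-stable lattices are the $t^m\mathbb E[t]$. So its $\Gamma$-stable chains are exactly the chains $\bL^{(c)}$, $c\in\Z$, given by
\[
L^{(c)}_s=t^{\lceil(c-s)/n\rceil}\mathbb E[t].
\]
The pair $(\bL^{(c)},\bL^{(d)})$ has type $NE_{c,d}$.

Choose a pair $(\bL_0,\bL_0'')$ of type $C$ in a module $V_0$, and let $\Gamma$ act trivially on $V_0$. The pair
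\[
(\bL,\bL'')=(\bL_0\oplus\bL^{(i)},\ \bL_0''\oplus\bL^{(j)})
\]
in $V_0\oplus V_1$ has type $C+NE_{i,j}$ and is fixed by $\Gamma$. Hence $\Gamma$ acts on the finite set of chains $\bL'$ counted by $g_{A,B}^{C+NE_{i,j}}(Q)$. The size of this set is congruent modulo $\ell$ to the number of fixed points.

The operator $\ell^{-1}\sum_{\gamma\in\Gamma}\gamma$ is the projection onto $V_0$, and it preserves every $\Gamma$-stable lattice. So the $\Gamma$-stable chains are those of the form $\bL_0'\oplus\bL^{(c)}$. Such a chain belongs to our set if and only if $(\bL_0,\bL_0')$ has type $A-NE_{i,c}$ and $(\bL'_0,\bL_0'')$ has type $B-NE_{c,j}$.

Let $P\in\Z[q]$ be the difference of the two sides of the asserted congruence. We have shown that $\ell$ divides $P(Q)$, and it also divides $\Phi_N(Q)$. If the monic irreducible polynomial $\Phi_N$ did not divide $P$, the ideal $(P,\Phi_N)$ of $\Z[q]$ would contain a nonzero integer. That integer would be divisible by all of the infinitely many primes $\ell\equiv1\pmod N$, which is absurd.
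\end{proof}

In the rest of this section $N\geq2$.

\begin{Coro}\label{small}
Assume \eqref{hyp}. Let $A,B,C\in\Th$ with $A$ and $B$ small. Then the following hold in $\kk$.
\begin{enumerate}
\item $g^C_{A,B}=0$ unless $C$ is small.
\item $g_{A,B}^{C+NE_{i,i}}=g^C_{A-NE_{i,i},\,B-NE_{i,i}}$ for all $i$.
\end{enumerate}
\end{Coro}

\begin{proof}
Since $A$ and $B$ are small, a term on the right of Theorem \ref{lucas} can be nonzero only if $i=c=j$.
\end{proof}

Under \eqref{hyp} we have $\vep^{2N}=1$, and the $q$-Lucas theorem (cf.\ \cite[34.1.2]{Lubk}) gives
\begin{equation}\label{qlucas}
\binom{m_0+Nm_1}{t_0+Nt_1}_q=\binom{m_0}{t_0}_q\binom{m_1}{t_1}\quad\text{in }\kk
\end{equation}
for $0\leq m_0,t_0<N$, $m_1\in\Z$ and $t_1\in\N$. Let $\sP_{N'}$ be the ring of functions $\N^n\to\kk$ which have period $N'$ in each variable. By \eqref{qlucas} and triangularity, $\{b_\la\mid\la\in\N_N^n\}$ is a basis of $\sP_N$. In particular $\sP_N\subseteq\sF^\ev_\kk$.

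\begin{Coro}\label{closed}
Assume \eqref{hyp}.
\begin{enumerate}
\item For each positive multiple $N'$ of $N$, the module $\mathcal V_{N'}=\bigoplus_{A\in\Th_N^\pm}A\an{\sP_{N'}}$ is a subalgebra of $\prod_r\sS(n,r)_\kk$.
\item $\mathcal V=\bigoplus_{\eta\in\{0,1\}^n}\mathcal V_NK^\eta$ is a subalgebra of $U_\kk$.
\item The span of the $u^+_A$ with $A\in\Th^+_N$ is a subalgebra of $U_\kk^+$, and similarly for $U_\kk^-$.
\end{enumerate}
\end{Coro}

\begin{proof}
The coefficient of $e_{C+\nu}$ in $A\an fB\an{f'}$ is
\[
\sum_{\alpha,\beta}f(\alpha)f'(\beta)g^{C+\nu}_{A+\alpha,B+\beta},
\]
a sum with at most one nonzero term. It vanishes unless $C$ is one of the finitely many matrices occurring in $A\an1B\an1$. Let $A,B$ be small and $f,f'\in\sP_{N'}$. By Corollary \ref{small}, this coefficient vanishes unless $C$ is small, and it has period $N'$ in $\nu$. This proves (1).

Part (2) follows, since $K_i$ normalizes $\mathcal V_N$ and $K_i^{\pm2}=0\an{\vep^{\pm2\mu_i}}\in\mathcal V_N$. By \eqref{rescale}, the spans in (3) are $\mathcal V\cap U_\kk^\pm$.
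\end{proof}

The following elementary fact will show that \eqref{hyp} cannot be weakened.

\begin{Lem}\label{gcd}
The polynomials $\binom Na_q$, $0<a<N$, generate the ideal $(\Phi_N(q))$ of $\Z[q,q^{-1}]$.
\end{Lem}

\begin{proof}
We have $\binom Na_q=\Phi_Nh_a$, where $h_a$ is the product of the $\Phi_d$ with $d<N$ and $(N\bmod d)<(a\bmod d)$. Suppose the $h_a$ do not generate the unit ideal. Then they have a common zero $x\neq0$ in a finite field, say of characteristic $p$. If $x$ has order $l$, then $\Phi_d(x)=0$ exactly when $d=lp^s$ for some $s\geq0$.

Since $h_1(x)=0$, some proper divisor of $N$ has this form. Let $a$ be the largest one, and let $d=lp^s<N$. If $d\leq a$, then $a\bmod d=0$. If $d>a$, then $d$ does not divide $N$, so $N\bmod d$ is a positive multiple of $a$. In neither case is $\Phi_d$ a factor of $h_a$. Thus $h_a(x)\neq0$, a contradiction.
\end{proof}

\section{Generators of the Ringel--Hall algebra}

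In this section either \eqref{hyp} holds, or $N=\infty$ and $(\kk,\vep)$ is arbitrary. A module $M(A)$ is called small if $A$ is small. Let $\fh\subseteq U_\kk^+$ be the span of the $u_L$ with $L$ small. It is a subalgebra by Corollary \ref{closed}(3), graded by dimension vectors. Let $\fh_+$ be its part of positive degree, and put $D=\fh_+^2$. For a class $\mathcal X$ of modules, let $\fh(\mathcal X)$ be the span of the $u_L$ with $L\in\mathcal X$ small and nonzero.

Let $M,M'$ be small modules without a common indecomposable summand. Then
\begin{equation}\label{GP}
u_Mu_{M'}=v^au_{M\oplus M'}+\sum_Lc_Lu_L
\end{equation}
for some $a\in\Z$ and $c_L\in\kk$. Here $L$ runs over the small middle terms of nonsplit sequences $0\to M'\to L\to M\to0$, and these satisfy $\dim\End L<\dim\End(M\oplus M')$. This is standard (cf.\ \cite{GP}); the Hall number of $M\oplus M'$ is $|\Hom(M',M)|$.

For a vertex $c$, let $\sR_c$ be the class of modules whose top is a multiple of $S_c$. Let $\sW_c\subseteq\sR_c$ consist of those whose socle is also a multiple of $S_{c-1}$. Thus $\sW_c$ consists of the direct sums of the modules $M^{c,c+sn}$, $s\geq1$. Both classes are closed under extensions and direct summands.

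\begin{Lem}\label{reduce}
\begin{enumerate}
\item If $\mathcal X$ is closed under extensions and direct summands, then $\fh(\mathcal X)\subseteq D+\spann\{u_{mM}\mid M\in\mathcal X\text{ indecomposable},\ 0<m<N\}$.
\item If $L$ is small and $S_c$ occurs in its top, then $u_L\in D+\fh(\sR_c)$.
\item If $L\in\sR_c$ is small and $S_{c-1}$ occurs in its socle, then $u_L\in D+\fh(\sW_c)$.
\end{enumerate}
\end{Lem}

\begin{proof}
In each case we use induction on $\dim\End L$ and apply \eqref{GP} to a decomposition $L=M\oplus M'$ into two nonzero summands.

For (1), if $L$ is not isotypic, take any decomposition without common summands.

For (2), if $L\notin\sR_c$, let $M$ be the sum of the indecomposable summands with top $S_c$. Every other module in \eqref{GP} maps onto $M$, so it again has $S_c$ in its top.

For (3), if $L\notin\sW_c$, let $M'$ be the sum of the indecomposable summands in $\sW_c$. Every other module in \eqref{GP} lies in $\sR_c$ and contains $M'$.
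\end{proof}

\begin{Lem}\label{glue}
Let $i<c<j$ and $0<m<N$. Then
\[
u_{mM^{i,c}}u_{mM^{c,j}}=v^au_{mM^{i,j}}+\sum_Lc_Lu_L
\]
for some $a\in\Z$ and $c_L\in\kk$, where the modules $L$ are small and satisfy the following. If $c\not\equiv i\pmod n$, then $S_c$ occurs in the top of $L$. If $c\not\equiv j\pmod n$, then $S_{c-1}$ occurs in the socle of $L$.
\end{Lem}

\begin{proof}
Consider an exact sequence $0\to mM^{c,j}\to L\to mM^{i,c}\to0$ in which $L$ has top $mS_i$. Then $L=\bigoplus_{s=1}^mM^{i,j_s}$. The given submodule contains $\rad^{c-i}L$, which has codimension at most $m(c-i)$. So the submodule equals $\rad^{c-i}L$, and $j_s=j$ for all $s$. In particular, the Hall number of $mM^{i,j}$ is $1$.

Suppose $c\not\equiv i$. Any middle term without $S_c$ in its top has top $mS_i$, so it is $mM^{i,j}$. The assertion on socles is dual.
\end{proof}

\begin{Prop}\label{gen}
Fix a vertex $c$. The algebra $\fh$ is generated by the elements $E_i^{(m)}$ and $u_{mM^{c,c+sn}}$ with $1\leq i\leq n$, $s\geq1$ and $0<m<N$.
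\end{Prop}

\begin{proof}
Let $I$ be the sum of $D$ and the span of these elements. By induction on the degree, it is enough to show that $I=\fh_+$. By Lemma \ref{reduce}(1) we have $\fh(\sW_c)\subseteq I$, and it suffices to prove that $x=u_{mM^{i,j}}$ lies in $I$ whenever $i<j$ and $0<m<N$. This is clear if $j=i+1$.

\emph{Case 1: $1<j-i<n$.} Apply Lemma \ref{glue} with middle index $i+1$, and then Lemma \ref{reduce}(2). This gives $x\in D+\fh(\sR_{i+1})$. A module in $\sR_{i+1}$ with a composition factor $S_i$ has all the simple modules as composition factors. So it cannot have the dimension vector of $mM^{i,j}$, and hence $x\in D$.

\emph{Case 2: $j-i\geq n$ and $i\equiv c$.} If $j\equiv c$, then $x\in\fh(\sW_c)$. Otherwise apply Lemma \ref{glue} with middle index $i+n$. The other terms $L$ lie in $\sR_c$ and have $S_{c-1}$ in the socle. So $x\in I$ by Lemma \ref{reduce}(3).

These two cases and Lemma \ref{reduce}(1) show that $\fh(\sR_c)\subseteq I$.

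\emph{Case 3: $j-i\geq n$ and $i\not\equiv c$.} Some integer strictly between $i$ and $j$ is congruent to $c$. Use it as the middle index in Lemma \ref{glue}. Then Lemma \ref{reduce}(2) gives $x\in D+\fh(\sR_c)\subseteq I$.
\end{proof}

The same generators serve for the opposite algebra, and hence for the negative part.

The modules in $\sW_c$ are those in which every arrow except $c-1\to c$ is bijective. They form a category equivalent to that of nilpotent linear operators, and the Euler form vanishes on it. For a partition $\pi$ let $W_{c,\pi}=\bigoplus_sM^{c,c+\pi_sn}$. By \cite[II(2.3), III(3.4)]{Mac}, the rule
\begin{equation}\label{HL}
\ti u_{W_{c,\pi}}\longmapsto P_\pi(x;v^{-2})
\end{equation}
defines an isomorphism from the $\sZ$-span of these elements onto the ring of symmetric functions over $\sZ$. Here $P_\pi$ is the Hall--Littlewood function. In particular, $\ti u_{mM^{c,c+n}}$ corresponds to the elementary symmetric function $\mathsf e_m$.

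\section{The restricted integral form}

We use Drinfeld's presentation of $\bU$ in the normalization of \cite[\S2.5]{DDF}; the full list of relations is also given in \cite[\S2.1]{Fu3}. The generators are $K_i^{\pm1}$, $x^\pm_{j,s}$ and $g_{i,t}$, where $1\leq i\leq n$, $1\leq j<n$, $s\in\Z$ and $t\in\Z\setminus\{0\}$. The $g_{i,t}$ commute with each other. Put
\[
h_{j,t}=v^{(j-1)t}g_{j,t}-v^{(j+1)t}g_{j+1,t},\qquad z^\pm_s=\frac{sv^{\pm s}}{[s]}\sum_ig_{i,\pm s}\quad(s\geq1).
\]
Among the relations are
\begin{equation}\label{drinfeld}
[g_{j,t},x^\pm_{j,s}]=\pm v^{-jt}\frac{[t]}tx^\pm_{j,s+t},\qquad
[x^+_{j,s},x^-_{j,s'}]=\frac{\phi^+_{j,s+s'}-\phi^-_{j,s+s'}}{v-v^{-1}},
\end{equation}
where $\sum_{s\geq0}\phi^\pm_{j,\pm s}y^s=\ti K_j^{\pm1}\exp\bigl(\pm(v-v^{-1})\sum_{t\geq1}h_{j,\pm t}y^t\bigr)$, the other $\phi^\pm_{j,s}$ being zero. We have $E_j=x^+_{j,0}$ and $F_j=x^-_{j,0}$ for $j<n$. With $[a,b]_w=ab-wba$, we also have
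\begin{equation}\label{En}
\begin{split}
E_n&=v\,[x^-_{n-1,0},\cdots[x^-_{2,0},x^-_{1,1}]_{v^{-1}}\cdots]_{v^{-1}}\ti K_n,\\
F_n&=v^{-1}\ti K_n^{-1}[\cdots[x^+_{1,-1},x^+_{2,0}]_v,\cdots,x^+_{n-1,0}]_v .
\end{split}
\end{equation}

We need three known facts.

\begin{enumerate}
\item[(D1)] The elements $h_{j,\pm s}$ and $z_s^\pm$ ($s\geq 1$) lie in $\bU^\pm$ and have degree $s\delta$, and the $z_s^\pm$ are primitive (\cite{Be}, \cite[\S2.2]{DDF}). The $g_{i,\pm s}$ are linear combinations of them.
\item[(D2)] The $x^\pm_{j,s}$ are, up to units of $\sZ$, images of $E_j,F_j$ under the extended affine braid group \cite{Be}. Hence $(x^\pm_{j,s})^{(m)}$ lies in the Lusztig form of quantum affine $\mathfrak{sl}_n$ (\cite{Lubk}; see also \cite{CP}), and so in $U$.
\item[(D3)] Grade $\bU$ by the root lattice of $\gl_n$, using conjugation by the $K_i$. Then
\[
\Delta(h_{j,t})\in h_{j,t}\otimes1+1\otimes h_{j,t}+\sum_{\beta>0}\bU_\beta\otimes\bU_{-\beta},
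\]
where $\beta$ runs over the nonzero sums of positive roots. This is \cite[Prop.~7.1]{Da}, written for the coproduct \eqref{green}. By (D1) the same holds for the $g_{i,t}$.
\end{enumerate}

Define elements $\sQ_{i,s}$ by
\[
\sum_{s\geq0}\sQ_{i,\pm s}y^s=\exp\Bigl(-\sum_{t\geq1}\frac{v^{\pm t}}{[t]}g_{i,\pm t}y^t\Bigr).
\]
Let $U^{\rm res}$ be the $\sZ$-subalgebra of $\bU$ generated by $U^0$ and all the $(x^\pm_{j,s})^{(m)}$ and $\sQ_{i,s}$. Extending scalars to $\mathbb C[v,v^{-1}]$ gives the restricted form of \cite[\S7.2]{FM}. Over that ring the $\sQ_{i,s}$ and the $g_{i,t}/[t]$ generate the same algebra.

We recall the tensor space from \cite[Ch.~3]{DDF} (see also \cite[\S2]{Fu3}). Let $\Omega$ be the free $\sZ$-module with basis $\{\omega_s\}_{s\in\Z}$. The element $\ti u^+_{E_{i,j}}$ sends $\omega_{j+sn}$ to $\omega_{i+sn}$, the element $\ti u^-_{E_{i,j}}$ sends $\omega_{i+sn}$ to $\omega_{j+sn}$, and both kill the other basis vectors. The $u_A^\pm$ with $\sigma(A)>1$ act as zero. Also $z_t^\pm\omega_s=\omega_{s\mp tn}$.

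The affine Hecke algebra $\mathcal H$ acts on $\Omega^{\otimes r}$ from the right, and its Bernstein element $X_a$ subtracts $n$ from the $a$th index. We have $\sS(n,r)=\End_{\mathcal H}(\Omega^{\otimes r})$, and $\zeta_r$ is the action defined by $\Delta$. The $\mathcal H$-module $\Omega^{\otimes r}$ is generated by the vectors
\[
\omega_\la=\omega_1^{\otimes\la_1}\otimes\cdots\otimes\omega_n^{\otimes\la_n}\qquad\Bigl(\la\in\N^n,\ \sum_i\la_i=r\Bigr).
\]
Let $R_i^\la$ be the set of positions of the factors $\omega_i$ in $\omega_\la$.

\begin{Prop}\label{Q}
For $1\leq i\leq n$ and $m\geq0$ we have $\sQ_{i,\pm m}\in U^\pm$. Moreover,
\[
\sQ_{n,m}=(-1)^m\ti u^+_{mE_{n,2n}},\qquad\sQ_{1,-m}=(-1)^m\ti u^-_{mE_{1,1+n}} .
\]
\end{Prop}

\begin{proof}
On $\Omega_{\Q(v)}$, with $X=X_1$ and $1\leq a\leq n$, the Drinfeld generators act by
\begin{gather*}
x^+_{j,s}\omega_a=\delta_{a,j+1}v^{(j-1)s}\omega_jX^s,\qquad
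x^-_{j,s}\omega_a=\delta_{a,j}v^{(j-1)s}\omega_{j+1}X^s,\\
g_{i,t}\omega_a=\delta_{a,i}v^{-t}\frac{[t]}t\omega_aX^t .
\end{gather*}
Indeed, these $X$-linear operators satisfy the defining relations and give the stated action of the $E_i$, $F_i$ and $z_t^\pm$.

Write $\omega_\la=\omega_b\otimes\omega'$, so that all indices in $\omega'$ are at least $b$. An element of $\bU_\beta$ with $\beta>0$ kills $\omega_b$ unless $\beta=\mathbf e_a-\mathbf e_b$ with $a<b$. For such $\beta$ the space $\bU_{-\beta}$ kills $\omega'$, since the resulting weight would have a negative $a$th coordinate. By (D3) and induction on $r$, the element $g_{i,t}$ therefore acts on $\omega_\la$ as if it were primitive. Hence
\begin{equation}\label{Qaction}
\sQ_{i,\pm m}\,\omega_\la=(-1)^m\omega_\la\,\mathsf e_m(X_a^{\pm1}\mid a\in R_i^\la).
\end{equation}
It follows that $\zeta_r(\sQ_{i,\pm m})\in\sS(n,r)$ for all $r$. By (D1), we may write $\sQ_{i,\pm m}=\sum_Ac_A\ti u_A^\pm$ with $c_A\in\Q(v)$. Each $c_A$ is a coefficient of $\zeta_{\sigma(A)}(\sQ_{i,\pm m})$ in the basis $\{[B]\}$, so $c_A\in\sZ$.

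Now let $W=M^{n,2n}$. Iterating \eqref{green} expresses $u^+_{mW}\omega_\la$ as a sum over the sequences $(B_1,\dots,B_r)$ of subquotients of filtrations of $mW$, listed from the bottom, with $u^+_{B_a}$ acting on the $a$th factor. In a nonzero term, each $B_a$ with $a\in R_i^\la$ is zero or indecomposable with socle $S_{i-1}$.

The first nonzero $B_a$ is a submodule of $mW$, so it has socle $S_{n-1}$. Its position therefore lies in $R_n^\la$, and so do all later positions. Thus every nonzero $B_a$ is uniserial with socle $S_{n-1}$, and it has length at most $n$ because $mW$ has Loewy length $n$. Counting the composition factors $S_{n-1}$ shows that there are $m$ of them. Counting all composition factors then shows that each is isomorphic to $W$.

Since $\End W=\F$, the filtrations with these subquotients correspond to complete flags in $\F^m$. Also $\ti K^\delta=1$ and $\an{\delta,\delta}=0$. So each $m$-element subset of $R_n^\la$ contributes with coefficient
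\[
\frac{(q-1)^m}{|GL_m(q)|}\prod_{s=1}^m\frac{q^s-1}{q-1}=q^{-m(m-1)/2}.
\]
We have $u_W=v^{n-1}\ti u_W$ and $\ti u_{mW}=v^{m^2-mn}u_{mW}$. Therefore
\[
\ti u^+_{mW}\omega_\la=\omega_\la\,\mathsf e_m(X_a\mid a\in R_n^\la).
\]
Comparing with \eqref{Qaction} and using the injectivity of $\zeta$ gives the first formula.

For the second formula take $W=M^{1,1+n}$ and the second line of \eqref{green}. Now a nonzero $B_a$ with $a\in R_i^\la$ must have top $S_i$. The last nonzero $B_a$ is a quotient of $mW$, so all the nonzero $B_a$ have positions in $R_1^\la$. The rest of the computation is the same.
\end{proof}

\begin{Lem}\label{chevalley}
The elements $E_n^{(m)}$ and $F_n^{(m)}$ lie in the $\sZ$-algebra generated by the $K_i^{\pm1}$ and the $(x^\pm_{j,s})^{(m')}$ with $m'\leq m$.
\end{Lem}

\begin{proof}
By Drinfeld's relations, $x^-_{1,1},x^-_{2,0},\dots,x^-_{n-1,0}$ satisfy the quantum Serre relations of type $A_{n-1}$. The first commutator in \eqref{En} is, up to a unit, Lusztig's root vector for the highest root in these generators. By \cite{Lu90}, its $m$th divided power is a $\sZ$-combination of products of divided powers of the generators. By weight, all the exponents are at most $m$. The same argument applies to $F_n$.
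\end{proof}

\begin{Thm}\label{res}
We have $U^{\rm res}=U$. In particular, $U^{\rm res}$ is a Hopf subalgebra of $\bU$, and $\zeta_r(U^{\rm res})=\sS(n,r)$ for all $r$.
\end{Thm}

\begin{proof}
By (D2) and Proposition \ref{Q} we have $U^{\rm res}\subseteq U$.

Conversely, $U^{\rm res}$ contains all the $E_i^{(m)}$ and $F_i^{(m)}$ by Lemma \ref{chevalley}. The $\mathsf e_m$ generate the ring of symmetric functions. So by \eqref{HL} and Proposition \ref{Q}, $U^{\rm res}$ contains $u^+_L$ for all $L\in\sW_n$ and $u^-_L$ for all $L\in\sW_1$. Proposition \ref{gen}, with $N=\infty$ and $\kk=\sZ$, now gives $U^\pm\subseteq U^{\rm res}$. The last assertions follow from Theorem \ref{DF}.
\end{proof}

\section{The algebra $U_\kk$ and its subalgebras $\uu_N$}

Let $(\kk,\vep)$ be arbitrary and let $N\geq2$. Define $\uu_N$ to be the subalgebra of $U_\kk$ generated by the elements
\[
u^\pm_{mE_{i,j}},\qquad K_i^{\pm1},\qquad\qb{K_i;0}{m}\qquad(1\leq i\leq n,\ j>i,\ 0\leq m<N).
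\]
Let $\uu_N^0$ be the subalgebra generated by the last two families, and put $\uu_N^\ev=\uu_N\cap U_\kk^\ev$.

\begin{Thm}\label{basis}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\Phi_N(\vep^2)=0$ in $\kk$.
\item[(b)] The elements $u_A^+K^\eta\qb{K;0}{\la}u_B^-$, with $A,B\in\Th_N^+$, $\eta\in\{0,1\}^n$ and $\la\in\N^n_N$, form a basis of $\uu_N$.
\item[(c)] For every $r$, the $e_A$ with $A$ small span a subalgebra of $\sS(n,r)_\kk$.
\end{enumerate}
If they hold, then $\uu_N=\mathcal V$ and $\uu_N^\ev=\mathcal V_N$. In particular, $\{A\an{b_\la}\mid A\in\Th^\pm_N,\ \la\in\N_N^n\}$ is a basis of $\uu_N^\ev$.
\end{Thm}

\begin{proof}
For $0<a<N$ we have
\begin{gather*}
E_1^{(a)}E_1^{(N-a)}=\qb NaE_1^{(N)},\\
e_{aE_{1,2}+(N-a)E_{1,1}}\,e_{(N-a)E_{1,2}+aE_{2,2}}=\binom Na_qe_{NE_{1,2}}.
\end{gather*}
So each of (b) and (c) forces all the $\binom Na_q$ to vanish in $\kk$. This gives (a) by Lemma \ref{gcd}.

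Assume (a). Then (c) is Corollary \ref{small}(1). The generators of $\uu_N$ lie in the algebra $\mathcal V$ of Corollary \ref{closed}, so $\uu_N\subseteq\mathcal V$.

For $\la\in\N_N^n$, the element $\qb{K;0}{\la}$ is a unit multiple of $0\an{b_\la}K^\bj$ for some $\bj$. Hence $\uu_N^0=\bigoplus_\eta0\an{\sP_N}K^\eta$, and this is spanned by the $K^\eta\qb{K;0}\la$ in (b). To see the last point, note that in each parity class these elements are the $0\an{b_\la}K^\eta$, multiplied by invertible periodic functions, and so they span by triangularity.

For $A\in\Th^\pm_N$ put $\mathcal V(A)=\bigoplus_\eta A\an{\sP_N}K^\eta$. By \eqref{cartan},
\[
\mathcal V(A)=A\an1\uu_N^0=\uu_N^0A\an1 .
\]
So \eqref{rescale} gives
\[
u^+_{A^+}\,\uu^0_N\,u^-_{{}^t\!(A^-)}=A^+\an1A^-\an1\,\uu_N^0 .
\]
The right side lies in $\mathcal V$. By Lemma \ref{tri}, it agrees with $\mathcal V(A)$ modulo the sum of the $\mathcal V(C)$ with $C$ small and $\|C\|<\|A\|$. By induction on $\|A\|$, the elements in (b) span $\mathcal V$.

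These elements belong to $\uu_N$ by Proposition \ref{gen}, and they form part of a basis of $U_\kk$. So $\uu_N=\mathcal V$ and (b) holds.
\end{proof}

For a symmetric function $P$, let $P(\sQ_i^\pm)$ be the element obtained by the substitution $\mathsf e_m\mapsto(-1)^m\sQ_{i,\pm m}$. Write $P_\pi$ for $P_\pi(x;v^{-2})$.

\begin{Thm}\label{structure}
Assume \eqref{hyp}.
\begin{enumerate}
\item $\uu_N$ is a Hopf subalgebra of $U_\kk$.
\item $\uu_N$ is generated by $\uu_N^0$, the $(x^\pm_{j,s})^{(m)}$, and the elements $P_{(t^m)}(\sQ_n^+)$ and $P_{(t^m)}(\sQ_1^-)$, where $1\leq j<n$, $s\in\Z$, $t\geq1$ and $0<m<N$.
\item If $\kk$ is a field of characteristic $0$, then $\uu_N$ is the subalgebra of $U_\kk$ generated by all the $K_i^{\pm1}$, $x^\pm_{j,s}$ and $g_{i,t}$.
\end{enumerate}
\end{Thm}

\begin{proof}
By Theorem \ref{basis}, $\uu_N$ is spanned by part of a basis of $U_\kk$, and it is obtained by base change from $\kk_0=\sZ/(\Phi_N(v^2))$. The ring $\kk_0$ embeds in a product of number fields, in each of which $v^2$ has order $N$. So assertions that certain elements lie in $\uu_N$ or in $\uu_N\otimes\uu_N$ may be checked over such a field.

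(1) Over such a field, $\uu_N^0$ is generated by the $K_i^{\pm1}$. The polynomial $\fa_A$ is a power of $q$ times $\prod_{1\leq i\leq n,\,i<j}|GL_{a_{i,j}}(q)|$. So it is nonzero in the field exactly when $A$ is small. Thus, for $A$ small, only terms with $B$ and $C$ small survive in \eqref{green}. This gives $\Delta(\uu_N)\subseteq\uu_N\otimes\uu_N$. The antipode axiom and induction on $\dim M(A)$ then show that the antipode of $u_A^\pm$ lies in $\uu_N$.

(2) By Proposition \ref{Q} and \eqref{HL},
\[
P_{(t^m)}(\sQ_n^+)=\ti u^+_{mE_{n,n+tn}},\qquad P_{(t^m)}(\sQ_1^-)=\ti u^-_{mE_{1,1+tn}}.
\]
By Proposition \ref{gen}, Lemma \ref{chevalley} and Theorem \ref{basis}, the listed elements generate an algebra containing $\uu_N$.

It remains to show that $(x^\pm_{j,s})^{(m)}\in\uu_N$ for $m<N$. The element $g_{j,\pm1}=-v^{\mp1}\sQ_{j,\pm1}$ lies in $U^\pm$ and has degree $\delta$. Every module of dimension vector $\delta$ is small, so $g_{j,\pm1}\in\uu_N$. Starting from $x^\pm_{j,0}$, the first relation in \eqref{drinfeld} gives $x^\pm_{j,s}\in\uu_N$ for all $s$. Finally, $[1],\dots,[m]$ are invertible in the fields above.

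(3) Let $\mathsf p_t$ be the power sum. Then $g_{i,\pm t}=v^{\mp t}\frac{[t]}t\mathsf p_t(\sQ_i^\pm)$ for $t\geq1$, so $g_{i,\pm t}$ is defined in $U_\kk$. Put $\tau=\vep^{-2}$, which has order $N$. By \cite[III.2]{Mac},
\[
1+(1-\tau)\sum_{t\geq1}P_{(t)}y^t=\exp\Bigl(\sum_{t\geq1}\frac{1-\tau^t}t\mathsf p_ty^t\Bigr),
\]
and $(1-\tau)(1-\tau^2)\cdots(1-\tau^m)P_{(t^m)}$ is a polynomial in the $P_{(t')}$.

Hence the $g_{n,t}$ with $t>0$ generate the same algebra as the $P_{(t^m)}(\sQ_n^+)$ with $m<N$. Likewise, the $g_{1,-t}$ generate the same algebra as the $P_{(t^m)}(\sQ_1^-)$. By \eqref{drinfeld}, the $h_{j,t}$ lie in the algebra generated by the $x^\pm_{j,s}$ and $K_i^{\pm1}$. The remaining $g_{i,t}$ are linear combinations of the $h_{j,t}$ and the $g$'s already considered. Now (3) follows from (2).
\end{proof}

\section{A realization of $\uu_N$}

Throughout this section we assume \eqref{hyp}. Let $N'$ be a positive multiple of $N$. Let $\Th'_{N,N'}$ be the set of matrices $A+\bar\mu$ with $A\in\Th_N^\pm$ and $\bar\mu\in(\Z/N'\Z)^n$. Their row and column sums are taken modulo $N'$. For a small $A\in\Th$, let $\bar A\in\Th'_{N,N'}$ be obtained by reducing the diagonal entries.

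Let $\sK_{N,N'}$ be the free $\kk$-module with basis $\{e_{\bar A}\mid\bar A\in\Th'_{N,N'}\}$. If $\co(\bar A)\neq\ro(\bar B)$, put $e_{\bar A}e_{\bar B}=0$. Otherwise choose lifts $A,B\in\Th$ with $\co(A)=\ro(B)$ and with all diagonal entries sufficiently large, and put
\begin{equation}\label{product}
e_{\bar A}e_{\bar B}=\sum_{C\text{ small}}g^C_{A,B}\,e_{\bar C}.
\end{equation}

\begin{Prop}\label{K}
The product \eqref{product} is independent of the lifts, and it makes $\sK_{N,N'}$ an associative algebra with identity. The map $\psi$ sending $e_{\bar A}$ to the sum of the $e_{A'}$ over all lifts $A'\in\Th$ of $\bar A$ is an algebra isomorphism $\sK_{N,N'}\to\mathcal V_{N'}$.
\end{Prop}

\begin{proof}
The map $\psi$ is a linear bijection. By Corollary \ref{closed}(1), we have
\[
\psi(e_{\bar A})\psi(e_{\bar B})=\sum_{\bar C}\gamma_{\bar C}\,\psi(e_{\bar C}),
\]
a finite sum, which is zero if $\co(\bar A)\neq\ro(\bar B)$. Otherwise take lifts $A,B$ with $\co(A)=\ro(B)$, and multiply on the left by the idempotent $e_{\diag(\ro(A))}$. The left side becomes $e_Ae_B$.

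Each of the finitely many $\bar C$ with $\gamma_{\bar C}\neq0$ satisfies $\ro(\bar C)=\ro(\bar A)$. If the diagonal of $A$ is large, then $\bar C$ has exactly one lift $C\in\Th$ with $\ro(C)=\ro(A)$. So the right side becomes $\sum\gamma_{\bar C}e_C$. Thus \eqref{product} is the product transported from $\mathcal V_{N'}$.
\end{proof}

If $\vep^{N'}=1$, then $\vep^{d_A}$ depends only on $\bar A$, and we put $[\bar A]=\vep^{-d_A}e_{\bar A}$.

\begin{Rem}\label{same}
In \cite[\S6]{BLM} and \cite[\S7]{Fu1} the lifts are multiplied in the stabilization algebra (for which see \cite[\S6]{DF19}) instead of in a Schur algebra. This gives the same product. Indeed, write $A\an1B\an1=\sum_CC\an{f_C}$ for $A,B\in\Th^\pm$, and regard $f_C(\nu)$ as a Laurent polynomial in the $v^{\nu_i}$. By construction, the structure constants of the stabilization algebra in the basis $v^{d_A}[A]$ are the values $f_C(\nu)$ with $\nu\in\Z^n$. If $A,B$ are small, the image of $f_C$ in $\sF_\kk^\ev$ is a combination of the $b_\la$ with $\la\in\N_N^n$. By \eqref{qlucas}, these have period $N$ on all of $\Z^n$.
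\end{Rem}

We can now state the main result.

\begin{Thm}\label{main}
Let $\kk$ be a commutative ring, let $\vep\in\kk^\times$, and let $N\geq2$ satisfy $\Phi_N(\vep^2)=0$.
\begin{enumerate}
\item There is an algebra isomorphism $\uu_N^\ev\to\sK_{N,N}$ such that
\[
A\an{b_\la}\longmapsto\sum_{\mu\in\N^n_N}b_\la(\mu)\,e_{A+\bar\mu}\qquad(A\in\Th_N^\pm,\ \la\in\N^n_N).
\]
Under this identification, $\uu_N$ is the free left $\sK_{N,N}$-module with basis $\{K^\eta\mid\eta\in\{0,1\}^n\}$. Its multiplication is determined by
\[
K_iK_j=K_jK_i,\qquad K_ie_{\bar A}=\vep^{w_i(\bar A)}e_{\bar A}K_i,\qquad
K_i^2=\sum_{\mu\in\N_N^n}\vep^{2\mu_i}e_{\diag(\bar\mu)} .
\]
\item If $\vep^N=1$, then $\uu_N\cong\sK_{N,N}\otimes\kk[(\Z/2\Z)^n]$. If $\vep^l=1$ for an odd divisor $l$ of $N$, then
\[
\uu_N/\langle K_1^l-1,\dots,K_n^l-1\rangle\cong\sK_{N,N}.
\]
\item If $\vep^N=-1$ and $2\in\kk^\times$, then $\uu_N\cong\sK_{N,2N}$.
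\end{enumerate}
In {\rm(2)} and {\rm(3)}, with $N'=N$ and $N'=2N$ respectively, the surjection $\uu_N\to\sK_{N,N'}$ is given by
\[
A(\bj,\la)\longmapsto\sum_{\mu\in\N^n_{N'}}\vep^{\bj\cdot\mu}\qb\mu\la[A+\bar\mu]
\qquad(A\in\Th_N^\pm,\ \bj\in\Z^n,\ \la\in\N_N^n).
\]
If $\kk$ is a field, then either $\vep^N=1$ or the hypothesis of {\rm(3)} holds.
\end{Thm}

\begin{proof}
(1) By Theorem \ref{basis} we have $\uu_N^\ev=\mathcal V_N$ and $\uu_N=\bigoplus_\eta\mathcal V_NK^\eta$. The required isomorphism is the map $\psi^{-1}$ of Proposition \ref{K}. The relations follow from \eqref{cartan}. Note that the integer $w_i(\bar A)$ does not involve the diagonal entries.

(2) Here the function $\vep^{-\mu_i}$ lies in $\sP_N$. So $y_i=0\an{\vep^{-\mu_i}}$ is an invertible element of $\uu^\ev_N$. Put $t_i=K_iy_i$. By \eqref{cartan}, conjugation by $y_i$ is inverse to conjugation by $K_i$, so $t_i$ is central. Also $t_i^2=K_i^2y_i^2=1$.

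By (1), the products $t^\eta$ with $\eta\in\{0,1\}^n$ form a basis of $\uu_N$ over $\uu_N^\ev$. This gives the tensor decomposition. Since $\zeta_\kk(t_i)=1$, the projection to $\sK_{N,N}$ is $\psi^{-1}\zeta_\kk$. If $\vep^l=1$ with $l$ odd, then $y_i^l=1$, and hence $K_i^l=t_i^l=t_i$.

(3) By Lemma \ref{even}(2), $\zeta_\kk$ maps $\mathcal V_NK^\eta$ bijectively onto $\bigoplus_{A\in\Th_N^\pm}A\an{\vep^{\eta\cdot\mu}\sP_N}$. Now $\vep^{\eta\cdot\mu}\sP_N$ is the subspace of $\sP_{2N}$ on which the translation $\mu_i\mapsto\mu_i+N$ acts as $(-1)^{\eta_i}$ for each $i$. Since $2$ is invertible, $\sP_{2N}$ is the direct sum of these $2^n$ subspaces. So $\zeta_\kk$ is an isomorphism $\uu_N\to\mathcal V_{2N}$, and Proposition \ref{K} applies.

In both cases the map is $\psi^{-1}\zeta_\kk$, and the displayed formula is read off from the definition of $A(\bj,\la)$. The last assertion holds because $\vep^{2N}=1$.
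\end{proof}

\begin{Rem}
At $v=1$ we have $A\an{b_\la}=\sum_\mu\binom\mu\la e_{A+\mu}$, which is the element $A\{\la\}$ of \cite{Fu1}. By \cite[Th.~4.9]{Fu1}, the specialization of $U^\ev$ at $v=1$ over $\kk$ is therefore the hyperalgebra $\mathcal U_\kk(\afgl)$. Take $\vep=1$ and $N=p^h$, with $p$ prime and $p=0$ in $\kk$. Then $\uu_N^\ev=\uu_\vartriangle(n)_h$ by \cite[Prop.~6.6]{Fu1}. By Remark \ref{same}, Theorem \ref{main}(1) then gives \cite[Th.~7.3]{Fu1}. Since $\Phi_N(1)$ is $p$ for $N$ a power of a prime $p$ and is $1$ otherwise, Theorem \ref{basis} shows that there are no other cases with $\vep=1$ and $\kk\neq0$.
\end{Rem}

\section{The quantum Frobenius map}

We keep the assumption \eqref{hyp}. Let $\mathfrak m\subseteq\uu_N^\ev$ be the span of the basis elements $A\an{b_\la}$ other than $1$.

\begin{Thm}
\begin{enumerate}
\item There is a surjective algebra homomorphism $\Fr:U_\kk^\ev\to\mathcal U_\kk(\afgl)$. It sends $(NB)\an{b_{N\kappa}}$ to $B\{\kappa\}$ for $B\in\Th^\pm$ and $\kappa\in\N^n$, and it sends all other basis elements $A\an{b_\la}$ to $0$.
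\item The elements $(NB)\an{b_{N\kappa}}$ form a basis of $U^\ev_\kk$ as a left $\uu_N^\ev$-module, and of $U_\kk$ as a left $\uu_N$-module.
\item The kernel of $\Fr$ is $\mathfrak mU_\kk^\ev$.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) Write $C=\sum_{s=1}^rE_{i_s,j_s}$. Applying Theorem \ref{lucas} $r$ times shows that $g^{NC}_{A,B}$ is congruent modulo $\Phi_N$ to the number of sequences $(c_1,\dots,c_r)$ such that
\[
A=N\sum_sE_{i_s,c_s},\qquad B=N\sum_sE_{c_s,j_s}.
\]
This number is zero unless $N$ divides $A$ and $B$. If it does, the number is $g^C_{A/N,B/N}(1)$, by the same theorem with $N=1$.

So $\sum_Ax_Ae_A\mapsto\sum_Ax_{NA}e_A$ is a homomorphism from $\prod_r\sS(n,r)_\kk$ to the corresponding product at $v=1$. By \eqref{qlucas}, $b_\la(N\mu)$ equals $\binom\mu\kappa$ if $\la=N\kappa$, and it is zero if $N$ does not divide $\la$. Restriction to $U_\kk^\ev$ gives $\Fr$.

(2) By \eqref{qlucas} and triangularity, the $b_{\la+N\kappa}$ with $\la\in\N_N^n$ form a basis of $\sP_Nb_{N\kappa}$. So the $b_{N\kappa}$ form a basis of $\sF_\kk^\ev$ over $\sP_N$. Translations of the argument are automorphisms of $\sF_\kk^\ev$ which preserve $\sP_N$. Hence the translates of the $b_{N\kappa}$ by a fixed vector also form such a basis.

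Each $C\in\Th^\pm$ is uniquely $C_0+NC_1$ with $C_0\in\Th^\pm_N$ and $C_1\in\Th^\pm$. Let $A\in\Th^\pm_N$ and $B\in\Th^\pm$. When the first factor is small, only the term $c=i$ survives in Theorem \ref{lucas}. Therefore, in $\kk$,
\[
g^{C+\nu}_{A+\alpha,\;NB+\beta}=g^{C_0+\nu}_{A+\alpha-N\ro(C_1),\;N(B-C_1)+\beta}.
\]
This vanishes unless $C_1\leq B$ entrywise. If $C_1=B$, the second factor on the right is diagonal. The value is then $1$ for $C_0=A$, $\alpha=\nu+N\ro(B)$ and $\beta=\nu+\co(A)$, and it is $0$ otherwise. Hence, for $f\in\sP_N$,
\[
A\an f\,(NB)\an{b_{N\kappa}}=(A+NB)\an{f\,b_{N\kappa}(\cdot+\co(A))}+\sum_{\sigma(C_1)<\sigma(B)}C\an{f_C}.
\]
Let $T$ be the span of the $(NB)\an{b_{N\kappa}}$. Induction on $\sigma(B)$ shows that multiplication $\uu_N^\ev\otimes T\to U_\kk^\ev$ is bijective. The assertion for $U_\kk$ follows from $U_\kk=\bigoplus_\eta K^\eta U_\kk^\ev$.

(3) By (2) we have $U^\ev_\kk=T\oplus\mathfrak mT$. The map $\Fr$ kills $\mathfrak m$ and is injective on $T$. So $\ker\Fr=\mathfrak mT\subseteq\mathfrak mU_\kk^\ev\subseteq\ker\Fr$.
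\end{proof}

\end{document}
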